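# A SHORT PROOF OF GEOMETRIC ERGODICITY FOR COPULA-BASED MARKOV MODELS

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem of Chen, Wu and Yi (2009) that Clayton, Gumbel and Student's $t$ copulas generate geometrically ergodic Markov processes. We first show that a single bound on the Fisher information of the transition density implies geometric ergodicity, with explicit constants. The argument uses the Cauchy–Schwarz inequality and one integration by parts. We then verify the bound by differentiating each copula density once. No Lyapunov functions, small sets or general ergodic theorems are needed. The proof covers every positive number of degrees of freedom, as well as survival copulas and finite mixtures. It also shows that a standard condition for efficient estimation of these models already implies the required mixing.

**1. Introduction.** A copula-based Markov model specifies a stationary time series through its marginal distribution and the copula of two consecutive observations. Copulas with tail dependence produce long clusters of extreme values, so it is not obvious that such series mix quickly. Chen, Wu and Yi [(2009), Theorem 2.1] prove that the Clayton, Gumbel and Student's $t$ models are nevertheless geometrically ergodic. This is the theorem that we reprove. Their limit theorems for the sieve maximum likelihood estimator (MLE) take its conclusion as a hypothesis, and we do not reprove those.

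The original proof treats the three families separately. Each needs its own change of state variable, Lyapunov function and small set, after which the drift theorem for general state space chains is invoked. Beare (2012) extends the drift approach to Archimedean copulas with regularly varying generators, a class that excludes the $t$ copula. Longla and Peligrad (2012) show that the three models and their mixtures are geometrically $\rho$-mixing, but they deduce this from the theorem of Chen, Wu and Yi. Direct criteria are given by Beare (2010), Longla and Peligrad (2012) and Longla (2014). These require conditions such as a square integrable density, which excludes tail dependence, or a nontrivial lower bound $c(u,v)\ge\varepsilon_1(u)+\varepsilon_2(v)$, which fails because the three densities vanish along edges of the unit square.

In this paper, we regard the transition density $c(u,\cdot)$ as a parametric family indexed by the current state $u$. The Cramér–Rao inequality bounds the derivative of a conditional mean by the conditional variance. Hardy's inequality bounds the variance of the conditional mean by that derivative. Hence one step of the chain removes a fixed fraction of the variance of every function. The identity that proves Hardy's inequality also turns this into a total variation bound.

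The ingredients are known. The derivative bound is a reverse Poincaré inequality [see Bakry, Gentil and Ledoux (2014) and, for general kernels, Baudoin and Eldredge (2021)]. For additive Gaussian noise of variance $s$ and an input with Poincaré constant $C$, Klartag and Ordentlich [(2024), Theorem 1.1] bound the squared maximal correlation by $1/(1+s/C)$; see also Chen, Chewi, Salim and Wibisono (2022). Our contraction constant has this form, with $C=4$ and an information bound in place of $1/s$. The information bound itself is used by Bickel et al. [(1993), Section 4.7] to control nuisance scores in i.i.d. copula models. Our contribution is to observe that it implies geometric ergodicity, and that this gives one elementary proof for all three families. None of the results just cited is used in the proof.

Section 2 describes the models and states the theorem. Section 3 records two consequences for estimation, and Section 4 concludes. Proofs are collected in the Appendix.

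**2. Copula-based Markov models.**

2.1. *The model.* We work in the setting of Chen, Wu and Yi (2009).

ASSUMPTION M. $\{Y_t\}$ is a strictly stationary first-order Markov process. Its marginal distribution $G_0$ has a density that is positive on its support, an interval. The copula of $(Y_{t-1},Y_t)$ has a density $c$ that is positive on $(0,1)^2$.

The process $U_t\equiv G_0(Y_t)$ is then Markov, with uniform marginals and transition operator
$$Pf(u)=\int_0^1 f(v)\,c(u,v)\,dv .$$
Since the marginals are uniform, $\int_0^1Pf=\int_0^1f$. We write $\|\cdot\|$ for the norm of $L^2(0,1)$ and put $m(u)\equiv\min(u,1-u)$.

EXAMPLE 2.1 (Clayton copula). For $0<\alpha<\infty$, the copula $(u^{-\alpha}+v^{-\alpha}-1)^{-1/\alpha}$ has density
$$c(u,v)=(1+\alpha)(uv)^{-1-\alpha}(u^{-\alpha}+v^{-\alpha}-1)^{-2-1/\alpha}.$$

EXAMPLE 2.2 (Gumbel copula). For $1\le\alpha<\infty$, put $x=-\log u$, $y=-\log v$ and $s=(x^\alpha+y^\alpha)^{1/\alpha}$. The copula $e^{-s}$ has density
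$$c(u,v)=e^{x+y-s}(xy)^{\alpha-1}s^{1-2\alpha}(s+\alpha-1).$$

EXAMPLE 2.3 (Student's $t$ copula). For $|\rho|<1$ and $0<\nu<\infty$, let $t_\nu$ be the Student distribution function, with density $p(x)\propto(\nu+x^2)^{-(\nu+1)/2}$. Put $x=t_\nu^{-1}(u)$ and $y=t_\nu^{-1}(v)$. The copula density is
$$c(u,v)=\text{const.}\times\frac{Q^{-(\nu+2)/2}}{p(x)p(y)},\qquad Q=\nu+\frac{x^2-2\rho xy+y^2}{1-\rho^2}.$$

2.2. *Geometric ergodicity.* The distance from stationarity after $t$ steps is
$$\Delta_t(y)\equiv\sup_{0\le\phi\le1}\big|E[\phi(Y_{t+1})\mid Y_1=y]-E[\phi(Y_{t+1})]\big|,$$
and the $\beta$-mixing coefficients are $\beta_t=\int\Delta_t\,dG_0$. The process is *geometrically ergodic* if there are $\kappa<1$ and a $G_0$-integrable function $W$ such that $\Delta_t(y)\le\kappa^tW(y)$ for all $t\ge1$. We consider all $y$ with $0<G_0(y)<1$. The other points form a null set on which the transition density is not defined.

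ASSUMPTION F. The density $c(u,v)$ is continuously differentiable in $u$ for each $v$, and there is a constant $0<K<\infty$ such that
$$m(u)^2\int_0^1\{\partial_u\log c(u,v)\}^2\,c(u,v)\,dv\le K\qquad\text{for all }u\in(0,1).$$

PROPOSITION 2.1. *Let Assumptions M and F hold, and put $\kappa=\{4K/(1+4K)\}^{1/2}<1$. Then $\|Pf\|\le\kappa\|f\|$ for every bounded $f$ with $\int_0^1f=0$, and for all $t\ge1$,*
$$\Delta_t(y)\le\frac{\kappa^{t-1}}{2}\left(\frac{1+\sqrt K}{m(G_0(y))}\right)^{1/2},\qquad \beta_t\le\{2(1+\sqrt K)\}^{1/2}\,\kappa^{t-1}.\tag{2.1}$$
*In particular, $\{Y_t\}$ is geometrically ergodic.*

For the three examples we prove the stronger, pointwise bound
$$m(u)\,|\partial_u\log c(u,v)|\le L\qquad\text{on }(0,1)^2,\tag{2.2}$$
which gives Assumption F with $K=L^2$.

THEOREM 2.1 (Geometric ergodicity). *Under Assumption M, the process $\{Y_t\}$ is geometrically ergodic, and hence geometrically $\beta$-mixing, in each of the following cases. Moreover, (2.1) holds with $K=L^2$.*

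(1) *Clayton copula, $0<\alpha<\infty$, with $L=1+\alpha$.*

(2) *Gumbel copula, $1\le\alpha<\infty$, with $L=1+2\alpha$.*

(3) *Student's $t$ copula, $|\rho|<1$ and $0<\nu<\infty$, with*
$$L=\frac{(2\nu+3)\,b_\nu}{\sqrt{1-\rho^2}},\qquad b_\nu\equiv\int_0^\infty(1+r^2)^{-(\nu+1)/2}\,dr<\infty .$$

REMARK 2.1. (1) Theorem 2.1 contains Theorem 2.1 of Chen, Wu and Yi (2009), which assumes $\nu\ge2$ in case (3) and gives no explicit constants. We do not claim that our constants are sharp.

(2) Condition (2.2) reads $m|\partial_uc|\le Lc$. It is therefore preserved by finite mixtures and by the reflections $u\mapsto1-u$ and $v\mapsto1-v$. So the conclusion holds for the survival and reflected versions of the three copulas, and for all finite mixtures of these, with the largest $L$ among the components. For mixtures of the three original families, geometric ergodicity is due to Longla and Peligrad (2012).

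**3. Implications for the sieve MLE.** The results of this section are not needed for Theorem 2.1.

3.1. *The mixing condition.* To estimate the copula parameter at rate $\sqrt n$, Chen, Wu and Yi impose their Assumption 4.4′(4). This is the bound of Assumption F, in each argument, with the weight $u(1-u)$ in place of $m(u)$. Since $m(u)\le2u(1-u)$, Proposition 2.1 applies to every positive, continuously differentiable copula density that satisfies it. Their separate hypothesis of geometric ergodicity, Assumption 3.4(1), is then automatic.

3.2. *The Fisher norm.* Let $c=c(\cdot,\cdot\,;\alpha_0)$ belong to a family indexed by $\alpha\in\mathbb R^d$, and let $S=\partial_\alpha\log c(U_1,U_2;\alpha_0)$. Take $a\in\mathbb R^d$ and $b\in L^2(0,1)$ with $\int_0^1b=0$, and put $B(u)=\int_0^ub$. The score of the semiparametric Markov model in the direction $(a,b)$ is
$$D=a'S+b(U_2)+\sum_{j=1}^2\partial_j\log c(U_1,U_2)\,B(U_j),$$
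where $\partial_j$ is the derivative in the $j$th argument. The Fisher norm of $(a,b)$ is $(ED^2)^{1/2}$.

PROPOSITION 3.1. *Let Assumption M hold, and let Assumption F hold for both $c(u,v)$ and $c(v,u)$. Suppose that $E(S\mid U_2)=0$ and that $E(SS')$ is finite and positive definite. Then $(ED^2)^{1/2}$ is equivalent, as a norm, to $|a|+\|b\|$.*

The functionals $\lambda'\alpha$ and $G(y)$ have derivatives $\lambda'a$ and $B(G_0(y))$. Both are therefore bounded in the Fisher norm, as required by Assumption 4.4(1) of Chen, Wu and Yi.

**4. Conclusions.** In this paper, we derive the geometric ergodicity of the Clayton, Gumbel and Student's $t$ Markov models from one bound on the derivative of the log copula density. For another smooth copula, it suffices to check Assumption F. Neither symmetry nor an autoregressive representation is required.

## APPENDIX A: MATHEMATICAL PROOFS

PROOF OF PROPOSITION 2.1. Let $f$ be bounded and measurable, and put $g=Pf$.

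We first justify differentiation under the integral. For almost every $u$ we have $\int c(u,v)\,dv=1$, and hence $\int|\partial_uc(u,v)|\,dv\le\sqrt K/m(u)$ by the Cauchy–Schwarz inequality. This bound is locally integrable on $(0,1)$. By Fubini's theorem, $g$ is locally absolutely continuous, with $g'(u)=\int f(v)\,\partial_uc(u,v)\,dv$ almost everywhere. The case $f=1$ shows that $P1=1$ everywhere, so that $g$ is bounded, and that $\int\partial_uc(u,v)\,dv=0$ almost everywhere.

*Step* 1 (Cramér–Rao). For almost every $u$,
$$g'(u)=\int_0^1\{f(v)-g(u)\}\,\{\partial_u\log c(u,v)\}\,c(u,v)\,dv .$$
The Cauchy–Schwarz inequality and Assumption F give $m^2g'^2\le K\{P(f^2)-g^2\}$. Integrating over $(0,1)$, we obtain
$$K\|g\|^2+\|mg'\|^2\le K\|f\|^2.\tag{A.1}$$

*Step* 2 (Integration by parts). Let $h$ differ from $g$ by a constant. Since $h$ is bounded and $mg'\in L^2$,
$$m(u)h(u)^2=\begin{cases}\displaystyle\int_0^u(h^2+2h\,mg'),&0<u\le1/2,\\[2ex] \displaystyle\int_u^1(h^2-2h\,mg'),&1/2\le u<1.\end{cases}\tag{A.2}$$
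We use this identity twice.

First take $h=g-g(1/2)$ and $u=1/2$, so that the left side vanishes. Adding the two lines gives $\|h\|^2\le2\|h\|\,\|mg'\|$. If $\int f=0$, then $\int g=0$, and therefore $\|g\|\le\|h\|\le2\|mg'\|$. Now (A.1) yields $(K+1/4)\|g\|^2\le K\|f\|^2$, that is,
$$\|Pf\|\le\kappa\|f\|\qquad\text{if }\int_0^1f=0.\tag{A.3}$$

Next take $h=g$. By (A.1), we have $\|g\|\le\|f\|$ and $2\sqrt K\,\|g\|\,\|mg'\|\le K\|f\|^2$. Hence, for every $u\in(0,1)$,
$$m(u)\{Pf(u)\}^2\le\|g\|^2+2\|g\|\,\|mg'\|\le(1+\sqrt K)\|f\|^2.\tag{A.4}$$

*Step* 3 (Iteration). Given $0\le\phi\le1$, put $f=\phi\circ G_0^{-1}-E\phi(Y_1)$. Then $\int f=0$, $\|f\|\le1/2$, and
$$E[\phi(Y_{t+1})\mid Y_1=y]-E[\phi(Y_{t+1})]=P^tf(G_0(y)).$$
By (A.3), $\|P^{t-1}f\|\le\kappa^{t-1}/2$. Applying (A.4) to $P^{t-1}f$ gives the first bound in (2.1). Since $\int_0^1m(u)^{-1/2}\,du=2\sqrt2$, that bound is $G_0$-integrable, and integrating it gives the second. $\square$

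PROOF OF THEOREM 2.1. The three densities are positive and smooth on $(0,1)^2$. By Proposition 2.1, it suffices to verify (2.2).

(1) For the Clayton copula,
$$u\,\partial_u\log c=-(1+\alpha)+(1+2\alpha)\,\frac{u^{-\alpha}}{u^{-\alpha}+v^{-\alpha}-1}.$$
The fraction lies in $(0,1)$, so the right side lies in $(-1-\alpha,\alpha)$. As $m(u)\le u$, (2.2) holds with $L=1+\alpha$.

(2) For the Gumbel copula, $\partial_xs=(x/s)^{\alpha-1}$ and $0<x/s<1$. Thus
$$\partial_x\log c=1-\Big(\frac xs\Big)^{\alpha-1}+\frac1x\bigg[\alpha-1-\Big(\frac xs\Big)^{\alpha}\Big(2\alpha-1-\frac{s}{s+\alpha-1}\Big)\bigg].$$
The square bracket lies in $[-\alpha,\alpha-1]$. Hence $u|\partial_u\log c|=|\partial_x\log c|\le1+\alpha/x$. We have both $m(u)\le u$ and $m(u)\le2u(1-u)\le2ux$, so (2.2) holds with $L=1+2\alpha$.

(3) For Student's $t$ copula, put $\sigma=(\nu+x^2)^{1/2}$. Completing the square in either variable shows that $Q\ge\sigma^2$ and $Q\ge(x-\rho y)^2/(1-\rho^2)$. Taking the geometric mean gives $Q\ge\sigma|x-\rho y|/\sqrt{1-\rho^2}$. Therefore
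$$|\partial_x\log c|=\left|\frac{(\nu+1)x}{\sigma^2}-\frac{(\nu+2)(x-\rho y)}{(1-\rho^2)Q}\right|\le\frac{2\nu+3}{\sigma\sqrt{1-\rho^2}}.$$
Also, $\nu+(|x|+\sigma r)^2\ge\sigma^2(1+r^2)$ for $r\ge0$, so that
$$m(u)=\sigma\int_0^\infty p(|x|+\sigma r)\,dr\le b_\nu\,\sigma\,p(x).$$
Since $\partial_u=p(x)^{-1}\partial_x$, multiplying the last two bounds gives (2.2) with the stated $L$. $\square$

PROOF OF PROPOSITION 3.1. Hardy's classical inequality states that $u^{-1}\int_0^ub$ has $L^2$ norm at most twice that of $b$. Applying it on each half of $(0,1)$, with $B(0)=B(1)=0$, gives $\|B/m\|\le2\|b\|$. Assumption F then implies
$$\{E(D-a'S)^2\}^{1/2}\le(1+4\sqrt K)\|b\|.\tag{A.5}$$

Let $f$ be bounded with mean zero. The term $a'S$ is orthogonal to $f(U_2)$ by hypothesis. So is the term $j=2$ in $D$, because $\int\partial_vc(u,v)\,du=0$ for almost every $v$, as in the proof of Proposition 2.1. The inner product of the term $j=1$ with $f(U_2)$ is $\int B\,(Pf)'=-\int b\,Pf$. Hence, by (A.3),
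$$E[Df(U_2)]=\int_0^1b\,(f-Pf)\ge\int_0^1bf-\kappa\|b\|\,\|f\|.$$
Letting $f\to b$ in $L^2$ gives $(1-\kappa)\|b\|\le(ED^2)^{1/2}$. Together with (A.5), this bounds $\{E(a'S)^2\}^{1/2}$, and hence $|a|$, by a constant multiple of $(ED^2)^{1/2}$. The reverse bound follows directly from (A.5). $\square$
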